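# A priori temperature bounds and a convergent explicit scheme for the nonlinear Maxwell–Cattaneo–Vernotte equation

Claude

*Autonomous unpublished manuscript*

## Abstract

When the material parameters of the Maxwell–Cattaneo–Vernotte (MCV) equation depend on the temperature, the time step of an explicit method depends on the highest temperature reached. The available stability condition guesses this value and freezes the coefficients. We remove both steps for the one-dimensional heat pulse problem. We give an explicit scheme that conserves energy exactly and keeps the temperature in an interval computed from the data. Its time step is proportional to the mesh size rather than to its square. We prove that it converges for data of arbitrarily large total variation, also when discontinuities form, and we characterize the limit by a uniqueness theorem. For smooth solutions the error is of first order in the maximum norm.

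## 1. Introduction

Fourier's law cannot describe heat that travels as a wave, as it does in pure crystals at low temperature. The simplest law that can is the MCV equation. For a rigid conductor $0<x<L$, together with the energy balance, it reads

$$\gamma(T)\,\partial_tT+\partial_xq=0,\qquad \tau(T)\,\partial_tq+q=-\lambda(T)\,\partial_xT. \tag{1}$$

Here $q$ is the heat flux, $\gamma$ the heat capacity per unit volume, $\lambda$ the thermal conductivity and $\tau$ the relaxation time. Kovács and Rogolino [1] derived such a model from the second law and solved it in dimensionless form with

$$\gamma=\tau_{p_1}(1+\beta T),\qquad \lambda=\tau_{p_1}(1+\alpha T),\qquad \tau=\tau_{q_1}(1+\beta T), \tag{2}$$

where $\alpha=\tau_{p_2}/\tau_{p_1}$ and $\beta=\tau_{q_2}/\tau_{q_1}$ in their notation. For their explicit staggered scheme with mesh size $h$, they obtained the restriction

$$\Delta t\le \frac{h^2}{4}\,\frac{1+\beta T_{\max}}{1+\alpha T_{\max}}. \tag{3}$$

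It comes from a von Neumann analysis with the coefficients frozen at an assumed maximum, $T_{\max}=3$. They warn that the true maximum may be higher, and they report spurious oscillations as the nonlinearity grows.

The model has since been extended to two dimensions [2], and travelling waves have been found [3]. Ramos et al. [4] proposed an implicit scheme for constant $\tau$ and examined its stability with a von Neumann ansatz. To our knowledge, neither an a priori temperature bound nor a convergence proof is available for these schemes.

The general theory of hyperbolic systems does not fill this gap. Bressan and Jenssen [5] proved convergence of the Godunov scheme for a class of nonconservative systems, but only for small total variation. Large data are allowed for diagonal systems when they are monotone [6, 7]. They are also allowed for conservative systems of Temple class [8, 9], to which (1) does not belong in general. These results concern the Cauchy problem without a source, whereas a heat pulse is large, non-monotone, damped and reflected. Damping and reflection are treated in [10] for a constant wave speed.

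In the present paper we prove three results for general temperature-dependent coefficients.

1. An explicit scheme conserves energy, has bounded total variation and obeys a temperature bound computed from the data, under a Courant condition (Theorem 1).
2. The scheme converges to a unique admissible solution, with no assumption of smoothness, monotonicity, small variation or genuine nonlinearity (Theorem 2).
3. For smooth solutions the error is $O(h)$ in the maximum norm (Theorem 3).

Equation (1) does not by itself determine jump conditions [11]. Ours conserves energy and preserves the temperature bounds. It differs, at third order in the size of the jump, from the condition obtained by writing the MCV law in divergence form.

Several tools are borrowed. Upwinding in Riemann invariants, and the argument for smooth solutions, go back to Courant, Isaacson and Rees [12]. The face flux is that of Gosse and Toscani [13]. We also use Harten's variation estimate [14], cell entropy inequalities [15], Kruzhkov's doubling of variables [16], and weights that count approaching waves [17].

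Section 2 presents the model and the notion of solution. Section 3 contains the scheme and its analysis. Section 4 applies the results to the examples of [1] and discusses jumps and entropy.

## 2. Nonlinear model of heat transport

### 2.1 Characteristic form

Let $T_0$ be a reference temperature. We measure the temperature by $w$ and denote the internal energy density by $E(w)$, where

$$w=W(T)=\int_{T_0}^T\sqrt{\gamma\lambda/\tau}\;dT',\qquad E(w)=\int_{T_0}^T\gamma\,dT'.$$

We regard

$$a=\sqrt{\lambda/(\gamma\tau)},\qquad \sigma=1/a=E',\qquad k=\sigma/\tau$$

as functions of $w$. Thus $a$ is the wave speed. System (1) becomes

$$\sigma\,\partial_tw+\partial_xq=0,\qquad \sigma\,\partial_tq+\partial_xw=-kq. \tag{4}$$

The Riemann invariants $u=w+q$ and $v=w-q$ satisfy

$$\sigma\,\partial_tu+\partial_xu=-kq,\qquad \sigma\,\partial_tv-\partial_xv=kq. \tag{5}$$

### 2.2 Initial and boundary conditions

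The front side receives the flux $q(0,t)=q_0(t)$, and the rear side is adiabatic, $q(L,t)=0$. We make two assumptions.

**(A1)** The function $q_0$ has bounded variation, $0\le q_0\le q_{\max}$, and $q_0(t)=0$ for $t\ge t_p>0$. The initial values of $u$ and $v$ have bounded variation and lie in $[0,M_0]$.

**(A2)** There is a $T^*>T_0$ such that $\gamma,\lambda,\tau$ are positive and $C^1$ on $[T_0,T^*]$, and

$$W(T^*)\ \ge\ M:=M_0+q_{\max}(2+\Lambda t_p),\qquad \Lambda=a^*\max\{k^*,\,2/L\}. \tag{6}$$

Here $a^*$ and $k^*$ are the maxima of $a$ and $k$ over that temperature range. The minimum of $a$ is denoted by $a_*$.

In the heat pulse experiment $M_0=0$. Condition (6) is a single inequality for $T^*$ and involves only the data. Section 4.1 shows that it can be met for every pulse when $\alpha,\beta\ge0$ in (2).

We extend $\sigma$ and $k$ as constants outside $[0,W(T^*)]$, and extend $E$ by $E'=\sigma$. The computed states will never leave this interval.

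### 2.3 Discontinuous solutions

Fix a final time $t_f$ and put $\Omega=(0,L)\times(0,t_f)$. The letter $C$ denotes constants that do not depend on the mesh. Define

$$G(u,c,v)=\Big|\int_c^u\sigma\Big(\frac{s+v}{2}\Big)ds\Big|.$$

This function is symmetric in $u$ and $c$, and

$$|u-c|/a^*\le G\le |u-c|/a_*,\qquad |\partial_vG|\le C|u-c|. \tag{7}$$

**Definition.** Let $(u,v)$ be bounded, continuous in time with values in $L^1(0,L)$, and equal to the initial data at $t=0$. It is an *admissible solution* if the following hold.

(a) There are bounded functions $X,Y$ on $\Omega$ such that $\mu^+=\partial_xX$ and $\mu^-=-\partial_xY$ are nonnegative measures, and

$$\partial_tX\le-a_*\mu^+,\qquad \partial_tY\le-a_*\mu^-,\qquad |Du|\le C\mu^+,\qquad |Dv|\le C\mu^-.$$

Here $D$ is the space-time derivative.

(b) For every real $c$, in the sense of distributions,

$$\begin{aligned}\partial_tG(u,c,v)+\partial_x|u-c|+\operatorname{sgn}(u-c)\,kq&\le C|u-c|\,\mu^-,\\ \partial_tG(v,c,u)-\partial_x|v-c|-\operatorname{sgn}(v-c)\,kq&\le C|v-c|\,\mu^+.\end{aligned}\tag{8}$$

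(c) The traces satisfy $u-v=2q_0$ at $x=0$ and $u=v$ at $x=L$.

Condition (a) says that the variation of $u$ travels to the right and that of $v$ to the left. Condition (b) is Kruzhkov's condition for each equation in (5), with the other unknown treated as a coefficient. Every Lipschitz solution of the problem with $T_0\le T\le T^*$ is admissible: take $X=x-a_*t$ and $Y=-x-a_*t$, and use the chain rule and (7). Section 4.2 shows, conversely, that admissible solutions satisfy (5) away from their jumps.

The products on the right of (8) make sense because the two families of waves cross transversally, as we now show.

By (a), $X$ is nonincreasing along the cone $K=\{t\ge0,\ x\le a_*t\}$, and $Y$ is nonincreasing along its mirror image. Take a mollifier $\chi$ supported near $(0,1)$, inside both cones, and set

$$X_\varepsilon(P)=\int X(P+\varepsilon\zeta)\chi(\zeta)\,d\zeta .$$

Define $Y_\varepsilon$ in the same way. These functions increase as $\varepsilon\downarrow0$. We represent $X$ and $Y$ by their pointwise limits, which are lower semicontinuous and monotone along the respective cones.

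Every discontinuity point of $X$ lies on $\Gamma_y=\partial\{X>y\}$ for some rational $y$. By monotonicity, two points of $\Gamma_y$ cannot differ by an interior vector of $K$. Hence any two of its points with $t'>t$ satisfy

$$x'-x\ge a_*(t'-t).$$

In particular, $\Gamma_y$ meets a vertical line at most once.

Next, write $\mu^-=\mu^-_t\,dt$ with $\mu_t^-=-\partial_xY(\cdot,t)$. The sections of $\Gamma_y$ move strictly to the right, and $Y$ is nonincreasing in both variables. The intervals of values through which $Y(\cdot,t)$ drops across these sections therefore do not overlap for different $t$. So the section at time $t$ has zero $\mu_t^-$-measure, except for countably many $t$. It follows that $\mu^-(\Gamma_y)=0$.

Finally, (a) bounds the essential oscillation of $u$ on a rectangle by a constant times that of $X$. Taking the precise representatives of $u$ and $v$, we obtain the following.

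**Lemma 1.** *Under (a), $u$ is continuous wherever $X$ is. The function $X$ is continuous at $\mu^-$-almost every point, and at all but countably many points of each vertical line in $\Omega$. The same holds for $v$, $Y$ and $\mu^+$.*

## 3. Numerical aspects

### 3.1 Difference equations

Let $h=L/N$ with $N\ge2$, and put $x_j=jh$, $t^n=n\Delta t$, $r=\Delta t/h$. The cell $(x_{j-1},x_j)$ carries a temperature $T_j^n$, with $w_j^n=W(T_j^n)$, and a mean flux $p_j^n$. We put $u_j=w_j+p_j$ and $v_j=w_j-p_j$. Initially these are the cell averages of the data.

As in [1], the fluxes that transport energy are placed on the faces, so no boundary temperature is needed. They are $q_0^n=q_0(t^n)$, $q_N^n=0$ and

$$q_j^n=\frac{u_j^n-v_{j+1}^n}{2+hk_j^n},\qquad k_j^n=k\Big(\frac{u_j^n+v_{j+1}^n}2\Big),\qquad 1\le j\le N-1. \tag{9}$$

One time step consists of

$$\begin{aligned}E(w_j^{n+1})&=E(w_j^n)-r\,(q_j^n-q_{j-1}^n),\\ p_j^{n+1}&=p_j^n+\nu_j^n\,(q_{j-1}^n+q_j^n-2p_j^n),\end{aligned}\qquad \nu_j^n=r\,\frac{w_j^{n+1}-w_j^n}{E(w_j^{n+1})-E(w_j^n)}. \tag{10}$$

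If $w_j^{n+1}=w_j^n$, we set $\nu_j^n=r\,a(w_j^n)$. For the laws (2) the energy is quadratic in $T$, so the first line is solved in closed form. The time step is chosen so that

$$a^*\Delta t\le h,\qquad t_p/\Delta t\ \text{is an integer}. \tag{11}$$

Then $a_*r\le\nu_j^n\le a^*r\le1$.

The secant value in (10) makes the conservative update an exact convex combination in the Riemann invariants. To see this, we drop the index $n$ and write $\delta z=z^{n+1}-z^n$. Then $\delta w_j=\nu_j(q_{j-1}-q_j)$, and hence

$$\delta u_j=\nu_jf_j,\quad f_j=\bar u_j-u_j,\qquad\quad \delta v_j=\nu_jg_j,\quad g_j=\bar v_j-v_j, \tag{12}$$

with the incoming values $\bar u_j=v_j+2q_{j-1}$ and $\bar v_j=u_j-2q_j$. By (9), for $1\le j\le N-1$,

$$\bar u_{j+1}=u_j-d_j,\qquad \bar v_j=v_{j+1}+d_j,\qquad d_j=hk_jq_j=\theta_j(u_j-v_{j+1}), \tag{13}$$

where $\theta_j=hk_j/(2+hk_j)\in(0,1)$. At the ends, $\bar u_1=v_1+2q_0^n$ and $\bar v_N=u_N$.

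### 3.2 Stability analysis

**I. Temperature bounds.** By (12) and (13), each new value of $u$ or $v$ is a convex combination of old values and of $v_1+2q_0^n$. Since $q_0\ge0$, all values stay nonnegative.

For the upper bound, put $Q_j=q_{\max}(1-j/N)$ and $b^n=M_0+\Lambda q_{\max}t^n$. We claim that for $t^n\le t_p$,

$$u_j^n\le b^n+2Q_j,\qquad v_j^n\le b^n .$$

This holds at $n=0$. If it holds at step $n$, then for every $j$, the end cells included,

$$\bar u_j\le b^n+2Q_{j-1},\qquad \bar v_j\le b^n+hk^*q_{\max}.$$

The second inequality uses $\theta_j\le hk^*/2$. Since $\nu_jh\le a^*\Delta t$, (12) gives

$$u_j^{n+1}\le b^n+2Q_j+\frac{2a^*}{L}\,q_{\max}\Delta t,\qquad v_j^{n+1}\le b^n+a^*k^*q_{\max}\Delta t .$$

The definition of $\Lambda$ closes the induction. Thus $u_j,v_j\le M$ up to time $t_p$. Afterwards $q_0^n=0$, and the maximum cannot increase.

**II. Total variation.** Equations (12) and (13) give

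$$\begin{aligned}f_j^{n+1}&=(1-\nu_j)f_j+\nu_{j-1}f_{j-1}-\delta d_{j-1} &&(j\ge2),\\ f_1^{n+1}&=(1-\nu_1)f_1+\nu_1g_1+2\,\delta q_0,\\ g_j^{n+1}&=(1-\nu_j)g_j+\nu_{j+1}g_{j+1}+\delta d_j &&(j\le N-1),\\ g_N^{n+1}&=(1-\nu_N)g_N+\nu_Nf_N .\end{aligned}\tag{14}$$

As a function of $(u_j,v_{j+1})\in[0,M]^2$, $d_j$ has Lipschitz constant at most $Ch$. Therefore

$$|\delta d_j|\le C\Delta t\,(|f_j|+|g_{j+1}|).$$

Let $V^n=\sum_j(|f_j^n|+|g_j^n|)$. Taking absolute values in (14) and summing yields

$$V^{n+1}\le(1+C\Delta t)V^n+2|\delta q_0|.$$

By (A1), $V^0$ is bounded independently of $h$. Hence $V^n\le C$ for $t^n\le t_f$. Moreover,

$$|u_j-u_{j-1}|\le|f_j|+Ch,\qquad |\delta u_j|\le a^*r|f_j|, \tag{15}$$

and similarly for $v$. Summing the first line of (10) over $j$ completes the proof of our first result.

**Theorem 1.** *Assume (A1), (A2) and (11). Then $0\le u_j^n,v_j^n\le M$, and therefore*

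$$T_0\le T_j^n\le T^*\qquad\text{for all } j \text{ and all } n.$$

*The energy $h\sum_jE(w_j^n)$ increases in each step by exactly $\Delta t\,q_0(t^n)$. On every bounded time interval, the total variations of $u$ and $v$ in space are bounded independently of the mesh.*

Two constants here cannot be improved, even for constant coefficients.

- If $\nu>1$, an isolated positive value of $u$ becomes negative in one step. So the Courant condition is needed.
- Take $\nu=1$, $M_0=0$ and a rectangular pulse lasting at least two steps. Then (13) gives $w_N^{N+1}\ge2q_{\max}e^{-kL/2}$. So the constant 2 in (6) is approached by short, weakly damped pulses.

### 3.3 Convergence analysis

**I. Limits of the scheme are admissible.** Let $u^h$ equal $u_j^n$ on $(x_{j-1},x_j)\times[t^n,t^{n+1})$, and use the same convention for the other grid quantities. By Theorem 1, (15) and Helly's theorem, every sequence of meshes with $h\to0$ has a subsequence along which $(u^h,v^h)$ converges in $L^1(0,L)$, uniformly in time. The limit $(u,v)$ has values in $[0,M]^2$, is Lipschitz in time with values in $L^1$, and takes the initial data. We check (a) and (b) for $u$; the argument for $v$ is its mirror image.

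*Condition (a).* Multiply the absolute value of the third line of (14) by $1-j/N$ and sum over $j$. This gives

$$\delta\sum_j\Big(1-\frac jN\Big)|g_j|\le-\frac12\nu_1|g_1|+C\Delta t .$$

Consequently $\sum_n\nu_1^n|g_1^n|\le C$. Define

$$X_j^n=\sum_{i\le j}(|f_i^n|+h)-z^n,\qquad z^0=0,\qquad \delta z=\nu_1|g_1|+2|\delta q_0|+C_0\Delta t .$$

These numbers are bounded independently of the mesh. If $C_0$ is large enough, the first two lines of (14) give

$$X_j-X_{j-1}=|f_j|+h,\qquad \delta X_j\le-a_*r\,(|f_j|+h). \tag{16}$$

Thus $X^h$ is monotone in each variable, and along a further subsequence it converges almost everywhere to some $X$. The measures $\mu_h^+=h^{-1}(|f^h|+h)\,dx\,dt$ converge weakly to $\mu^+=\partial_xX$. The inequalities in (a) are the limits of (15) and (16). In the same way we obtain $Y$ and $\mu^-=\lim\mu_h^-$, where $\mu_h^-=h^{-1}(|g^h|+h)\,dx\,dt$.

*Condition (b).* Fix $c$ and a cell with $j\ge2$. Write $u,v,f,g,\nu$ for its values at step $n$, and $u^+,v^+$ for the new values. Let

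$$H(u,v)=\int_c^u\sigma\Big(\frac{s+v}2\Big)ds,\qquad\text{so that } G(u,c,v)=|H(u,v)|.$$

The difference $H(u^+,v)-H(u,v)$ equals $\nu f$ times the mean of $\sigma$ between $w$ and $w+\nu f/2$. By (10), $r/\nu$ is the mean of $\sigma$ between $w$ and $w+\nu(f+g)/2$. The two means differ by at most $C|g|$, so

$$H(u^+,v)=\big[H(u,v)-r(u-c)\big]+r(\bar u-c)+O(r|f||g|).$$

By (7) and (11), the bracket has absolute value $G(u,c,v)-r|u-c|$. By (7) again, replacing $v$ by $v^+$ changes $G(u^+,c,v)$ by at most $Cr|g|(|u-c|+|f|)$. Finally, (13) and convexity give

$$|\bar u_j-c|\le|u_{j-1}-c|-\operatorname{sgn}(\bar u_j-c)\,d_{j-1}.$$

Combining these facts, we obtain

$$\frac{\delta G(u_j,c,v_j)}{\Delta t}+\frac{|u_j-c|-|u_{j-1}-c|}{h}+\operatorname{sgn}(\bar u_j-c)\frac{d_{j-1}}h\le C\big(|u_j-c|+|f_j|\big)\frac{|g_j|}{h}. \tag{17}$$

If the set $\{u=c\}$ has zero area, the left side converges in distributions to that of (8).

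For the right side, let $P$ be a continuity point of $X$. Surround it by a small rectangle at whose corners $X^h\to X$. By (15) and (16), the oscillation of $u^h$ and the size of $f^h$ near $P$ are at most $C$ times the oscillation of $X^h$ on this rectangle. The latter is the difference between the values at two opposite corners. Shrinking the rectangle, we find

$$u^h(P_h)\to u(P),\qquad f^h(P_h)\to0\qquad\text{whenever } P_h\to P.$$

By Lemma 1 this holds at $\mu^-$-almost every $P$.

We now use the extended continuous mapping theorem [18, Theorem 18.11] in the following form. Suppose $m_h\to m$ weakly, the functions $F_h$ are uniformly bounded, and for $m$-almost every $P$ we have $F_h(P_h)\to F(P)$ whenever $P_h\to P$. Then $F_hm_h\to Fm$ weakly. It gives

$$(|u^h-c|+|f^h|)\,\mu_h^-\to|u-c|\,\mu^-.$$

This proves (8) for all but countably many $c$. For the remaining values, we approach $c$ from above and from below and average the two limits.

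*Condition (c).* Summing the first line of (10) by parts and passing to the limit gives

$$\iint_\Omega\big(E(w)\,\partial_t\varphi+q\,\partial_x\varphi\big)\,dx\,dt+\int_0^{t_f} q_0\,\varphi(0,t)\,dt=0$$

for every smooth $\varphi$ that vanishes near $t=0$ and $t=t_f$. This is the energy balance, together with both boundary conditions.

Also, (15) and (16) imply $\sum_n\Delta t\,|u_j^n-u_{j-1}^n|\le Ch$, and likewise for $v$. Hence the values in the last cell converge in $L^1(0,t_f)$ to the traces at $x=L$.

**II. There is only one admissible solution.** Let $(u,v)$ and $(\tilde u,\tilde v)$ be admissible solutions with the same data. After adding their functions $X$, and their functions $Y$, we may assume that both satisfy (a) and (b) with the same $X,Y$. Put

$$A=|u-\tilde u|,\qquad B=|v-\tilde v|,\qquad \mathcal A=G(u,\tilde u,v),\qquad \mathcal B=G(v,\tilde v,u).$$

*Step 1: doubling of variables.* We first show that

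$$\partial_t\mathcal A+\partial_xA\le R,\qquad \partial_t\mathcal B-\partial_xB\le R,\qquad R=C_1\big(A\mu^-+B\mu^++(A+B)\,dx\,dt\big). \tag{18}$$

Evaluate $u,v$ at $P=(x,t)$ and $\tilde u,\tilde v$ at $P'=(x',t')$. Use (8) for $u$ with $c=\tilde u(P')$, and for $\tilde u$ with $c=u(P)$. Test both with $\Phi=\varphi(P)\,\omega_\varepsilon(P-P')$, where $\varphi\ge0$ has compact support and $\omega_\varepsilon$ is a standard mollifier. Integrate over the remaining variable and add. The derivative terms combine to

$$\big[G(u,\tilde u,v)\,\partial_t\varphi+|u-\tilde u|\,\partial_x\varphi\big]\omega_\varepsilon+F\,\partial_{t'}\Phi,\qquad F=G(u,\tilde u,\tilde v)-G(u,\tilde u,v).$$

For fixed $P$, the function $F$ is Lipschitz in $(\tilde u,\tilde v)$, with

$$|\partial_{\tilde u}F|\le C|v-\tilde v|,\qquad |\partial_{\tilde v}F|\le C|u-\tilde u|.$$

Therefore, as measures in $P'$,

$$|\partial_{t'}F|\le C|v-\tilde v|\,\mu^++C|u-\tilde u|\,\mu^-.$$

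Indeed, this is the chain rule for mollifications of $\tilde u,\tilde v$, and Lemma 1 with dominated convergence removes the mollification.

We integrate $F\,\partial_{t'}\Phi$ by parts. The two source terms together are bounded by $C(|u-\tilde u|+|v-\tilde v|)\Phi$. Now let $\varepsilon\to0$. By Lemma 1, every integral of $|u-\tilde u|\Phi$ against $\mu^-$, in either variable, tends to $\int\varphi A\,d\mu^-$. The same applies to $|v-\tilde v|$ and $\mu^+$. This proves the first inequality in (18), and the second is symmetric.

*Step 2: a weighted estimate.* The measures $\mu^\pm$ are not small. However, just after a given instant and on one side of a given point, one of the two families is weak. This is enough for uniqueness.

Suppose the solutions agree at a time $t_0<t_f$, and let $0\le\xi<L$. For small $\ell$ consider the triangle

$$\mathcal T_r=\{t>t_0,\ \ \xi<x<\xi+\ell-a^*(t-t_0)\}.$$

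Since $Y$ is bounded and nonincreasing in both variables, it has a limit at the corner $(\xi,t_0)$ from within $\mathcal T_r$. Its oscillation on $\mathcal T_r$ therefore tends to zero with $\ell$. Set

$$\kappa=2C_1,\qquad \kappa'=4C_1\exp(\kappa\operatorname{osc}_\Omega X),$$

and choose $\ell$ so small that $\kappa'\operatorname{osc}_{\mathcal T_r}Y\le\ln2$. With infima taken over $\mathcal T_r$, define

$$Z^+=e^{\kappa'(Y-\inf Y)},\qquad Z^-=2e^{\kappa(X-\inf X)}.$$

On $\mathcal T_r$ these weights satisfy

$$1\le Z^+\le2\le Z^-,\qquad C_1(Z^++Z^-)\le\kappa Z^-,\qquad C_1(Z^++Z^-)\le\kappa'Z^+. \tag{19}$$

Let $Z^\pm_\varepsilon$ be obtained by replacing $X,Y$ with $X_\varepsilon,Y_\varepsilon$ and keeping the same constants. Put $\mu^+_\varepsilon=\partial_xX_\varepsilon$ and $\mu_\varepsilon^-=-\partial_xY_\varepsilon$. Both weights are nonincreasing in time, so (18) gives

$$\partial_t(\mathcal AZ_\varepsilon^++\mathcal BZ_\varepsilon^-)+\partial_x(AZ_\varepsilon^+-BZ_\varepsilon^-)\le(Z_\varepsilon^++Z_\varepsilon^-)R-\kappa'Z_\varepsilon^+A\mu_\varepsilon^--\kappa Z_\varepsilon^-B\mu_\varepsilon^+ .$$

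As $\varepsilon\downarrow0$, we have $Z_\varepsilon^\pm\uparrow Z^\pm$ at every point. For the negative terms, let $\varphi\ge0$ be a test function and write

$$\int\varphi Z_\varepsilon^+A\,\mu_\varepsilon^-\,dP=\iint(\varphi Z_\varepsilon^+A)(P-\varepsilon\zeta)\,\chi(\zeta)\,d\zeta\,d\mu^-(P).$$

The $Z_\varepsilon^+$ are continuous and increase as $\varepsilon\downarrow0$, so $\liminf Z_\varepsilon^+(P-\varepsilon\zeta)\ge Z^+(P)$. Also, $A$ is continuous $\mu^-$-almost everywhere. By Fatou's lemma, the lower limit of the integral is at least $\int\varphi Z^+A\,d\mu^-$. The term with $B$ is treated in the same way.

By (19), the negative terms then absorb all contributions of $\mu^\pm$ to $R$. Hence

$$\partial_t(\mathcal AZ^++\mathcal BZ^-)+\partial_x(AZ^+-BZ^-)\le C(A+B)\qquad\text{in }\mathcal T_r. \tag{20}$$

*Step 3: conclusion.* The fields in (20) have bounded variation, so we may integrate over $\mathcal T_r\cap\{t<s\}$ by the Gauss–Green formula.

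- The base contributes nothing, because the solutions agree at $t_0$.
- The outflow through the slanted side is nonnegative, because $a^*\mathcal B\ge B$.
- The inflow through the vertical side is at most $2(A-B)$, by (19).

Let $m_r(s)$ be the integral of $A+B$ over the section of $\mathcal T_r$ at time $s$. We obtain

$$\frac{m_r(s)}{a^*}\le2\int_{t_0}^s(A-B)(\xi+,t)\,dt+C\int_{t_0}^sm_r\,dt .$$

For $0<\xi\le L$, the mirror argument on the triangle to the left of $\xi$ gives

$$\frac{m_l(s)}{a^*}\le2\int_{t_0}^s(B-A)(\xi-,t)\,dt+C\int_{t_0}^sm_l\,dt .$$

At an interior point we use the same $\ell$ on both sides. The two traces agree by Lemma 1, so they cancel when the inequalities are added. At $\xi=0$ or $\xi=L$ only one triangle is needed, and (c) gives $A=B$ on the boundary. In every case, Gronwall's lemma shows that the solutions agree in the triangles.

By compactness of $[0,L]$, they agree on a time interval beyond $t_0$. By continuity in $L^1$, they agree up to $t_f$.

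All subsequences in part I thus have the same limit, and we have proved the main result.

**Theorem 2.** *Assume (A1) and (A2). For every $t_f$ there is exactly one admissible solution. It satisfies $0\le u,v\le M$, and $\partial_tE(w)+\partial_xq=0$ in distributions. As $h\to0$, with any time steps obeying (11), the temperature and mean flux computed by (9)–(10) converge to this solution in $L^1(0,L)$, uniformly for $0\le t\le t_f$. The computed rear side temperature history converges in $L^1(0,t_f)$.*

**III. Error for smooth solutions.** Suppose that $u,v\in W^{2,\infty}(\Omega)$, and put $S=k(w)q$. We compare the numerical solution with

$$\hat u_j^n=(u+hS)(x_j,t^n),\qquad \hat v_j^n=v(x_{j-1},t^n).$$

Inserted into (13) and the boundary formulas, these give the incoming values $u(x_{j-1})+O(h^2)$ and $(v+hS)(x_j)+O(h^2)$. This includes the two end cells. By (5), the corresponding differences are

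$$\hat f_j=h\sigma\,\partial_tu+O(h^2),\qquad \hat g_j=h\sigma\,\partial_tv+O(h^2).$$

With $\hat a_j=a(w(x_j,t^n))$, it follows that

$$\delta\hat u_j=r\hat a_j\hat f_j+O(h\Delta t),$$

and similarly for $\hat v$.

Let $\epsilon^n$ be the largest of the errors $|u_j^n-\hat u_j^n|$ and $|v_j^n-\hat v_j^n|$. The incoming values differ by at most $(1+Ch)\epsilon^n$. Moreover $|f_j|+|g_j|\le C(\epsilon^n+h)$, which implies

$$|\nu_j-r\hat a_j|\le Cr(\epsilon^n+h).$$

Subtracting from (12), and using $0\le\nu_j\le1$ and $\hat f_j,\hat g_j=O(h)$, we find

$$\epsilon^{n+1}\le(1+C\Delta t)\epsilon^n+Ch\Delta t .$$

Since $\epsilon^0=O(h)$, we reach the following estimate.

**Theorem 3.** *If the solution in Theorem 2 has $u,v\in W^{2,\infty}(\Omega)$, then for $t^n\le t_f$,*

$$\max_j|T_j^n-T(x_j,t^n)|+\max_j|q_j^n-q(x_j,t^n)|\le Ch .$$

## 4. Results and discussion

### 4.1 Heat pulse with linear material laws

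For the laws (2), with $T_0=0$ and $L=1$,

$$W(T)=\frac{\tau_{p_1}}{\sqrt{\tau_{q_1}}}\int_0^T\sqrt{1+\alpha s}\,ds,\qquad a=\frac{\sqrt{1+\alpha T}}{\sqrt{\tau_{q_1}}\,(1+\beta T)},\qquad k=\frac1{\sqrt{\tau_{q_1}(1+\alpha T)}}.$$

Let $\alpha,\beta\ge0$. Then $k^*=\tau_{q_1}^{-1/2}$ and $a^*=O(\sqrt{1+\alpha T^*})$, while the integral defining $W(T^*)$ is at least $\frac23T^*\sqrt{1+\alpha T^*}$. So (A2) holds for all large $T^*$, whatever the size of the pulse. For negative slopes, (6) limits that size.

The maximum temperature can also be bounded from below. Since $v\ge0$, on the front side

$$W(T(0,t))=v(0,t)+q_0(t)\ge q_0(t). \tag{21}$$

The MCV examples of [1] use $\tau_{p_1}=0.1$, $\tau_{q_1}=0.08$ and $0\le\alpha\le0.3$. The pulse is $1-\cos(2\pi t/t_p)$, with dimensionless length $t_p=\tau_{p_1}$, so $q_{\max}=2$. The numbers below come from the closed formulas, not from simulations.

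For these parameters $W(4.4)<2$. By (21), the temperature exceeds $4.4$ in every one of these examples, and it exceeds $5.6$ when $\alpha=0$. The value $T_{\max}=3$ assumed in (3) is therefore not an upper bound.

The most nonlinear example has $\alpha=0.3$ and $\beta=0.125$. There $a^*\approx3.586$, $k^*\approx3.536$ and $M\approx6.54$, while $W(11.5)\approx6.59$. Hence

$$4.4<\max T\le11.5,$$

and the Courant condition is met by $\Delta t\le0.278\,h$. Condition (3) with $T_{\max}=3$ requires $\Delta t\le0.181\,h^2$. For $h=0.01$, our time step is about 150 times larger.

### 4.2 Jumps and entropy

We now describe the admissible solution, using the chain rule for functions of bounded variation [19, Theorems 3.96 and 3.99]. Away from the jump set, it takes the classical form.

Let $m$ be the measure $\sigma\,\partial_tu+\partial_xu+kq$, restricted to the complement of the jump set. On $\{u\ne c\}$, (7) and (8) give

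$$\operatorname{sgn}(u-c)\,m\le C|u-c|\,\mu^-.$$

Take densities with respect to $\mu^++\mu^-+dx\,dt$, and let rational $c$ tend to $u$ from both sides. This yields $m=0$. The same argument applies to $v$. So (5) holds exactly outside the jump set.

By Lemma 1, $\mu^-$ does not charge the jump set of $u$. Hence $v$ has no jump at almost every point of that set, with respect to arc length. There (8) reduces to Kruzhkov's jump condition for the scalar law

$$\partial_tE(w)+\partial_xw=0.$$

Such a front has speed $[w]/[E]$, where brackets denote jumps, and it dissipates every convex function of $E$. Jumps of $v$ are the mirror images.

This leads to an entropy inequality. Put

$$\Pi(w)=\int_0^wa\,dw',\qquad \eta=\int_0^w\Pi\,\sigma\,dw'+\frac{q^2}2 .$$

By (4), $\partial_t\eta+\partial_x(q\Pi)=-q^2/\tau$ away from jumps. Along a line $v=\text{const}$ or $u=\text{const}$, respectively,

$$\frac{d\eta}{dE}=\Pi\pm aq,\qquad d(q\Pi)=\pm(\Pi\pm aq)\,dw,\qquad \frac{d}{dw}(\Pi\pm aq)=2a\pm qa'.$$

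Thus $(\eta,q\Pi)$ is a convex entropy pair for the scalar law on each front whenever $|qa'|\le2a$. Since $u,v\ge0$, we have $|q|\le w$. Therefore

$$w|a'(w)|\le2a(w)\ \text{ on }[0,M]\quad\Longrightarrow\quad \partial_t\eta+\partial_x(q\Pi)\le-\frac{q^2}{\tau}.$$

For the laws (2) with $\alpha,\beta\ge0$, the function $W$ is convex, so $w\le TW'(T)$. Hence

$$\frac{w|a'|}{a}\le T\Big|\frac{d\ln a}{dT}\Big|<1,$$

and the inequality holds at every amplitude. The entropy $-\eta$ is a concave function of the energy minus a quadratic term in $q$, as in extended thermodynamics. Its flux $-q\Pi$ is in general not $q/T$.

One could instead impose the Rankine–Hugoniot conditions of the divergence form $\partial_tq+\partial_x\Pi=-q/\tau$. For a front running to the right into the rest state $w=q=0$, they give

$$q^2=E\,\Pi=\int_0^w\sigma\,dw'\int_0^wa\,dw'\ \ge\ w^2 ,$$

with strict inequality unless $a$ is constant on $[0,w]$. Our condition gives $q=w$. The two values of $q$ differ by $O(w^3)$, but the divergence form produces $v<0$ and so violates the lower bound of Theorem 1. Once jumps form, our limit is therefore in general not a weak solution of the divergence form. For Lipschitz solutions there is no difference.

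## 5. Summary

We replaced the guessed maximum temperature and the frozen-coefficient analysis by nonlinear estimates. The temperature range follows from the single inequality (6), and the time step from the Courant condition (11). The scheme conserves energy exactly. It converges for data of any finite variation satisfying (A1) and (A2), including discontinuous pulses, and its limit is unique. For linear material laws with nonnegative slopes, there is no restriction on the amplitude, and the limit satisfies an entropy inequality.

The theorems concern the scheme (9)–(10) in one dimension, not the original scheme of [1]. The scheme is of first order, and we prove no rate once jumps are present. The constants are not uniform as $\tau\to0$, so the Fourier limit is not covered.
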